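\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{rems}[defn]{Remarks}

\newcommand{\en}{E\ensuremath{_0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}

\title[Tails of \en-semigroups on II$_1$ factors]{Asymptotic centralizers and tails of \en-semigroups on II$_1$ factors}
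\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every \en-semigroup on a II$_1$ factor with separable predual is cocycle conjugate to a pure one, that is, to a continuous shift in the sense of Powers. More generally, every trace preserving flow on an injective finite von Neumann algebra is the tail flow of an arbitrarily small cocycle perturbation. Another perturbation has a hyperfinite tail whose relative commutant is exactly the weak closure of its $C^*$-semiflow. These results rest on a bicentralizer theorem for semigroups of endomorphisms, which we prove using additive cocycles. It also follows that every cocycle is a limit of coboundaries, and that every conjugacy class of \en-semigroups on the hyperfinite II$_1$ factor is dense.
\end{abstract}

\maketitle

\section{Introduction}

An \en-semigroup is a continuous one-parameter semigroup $\alpha$ of unital *-endomorphisms of a von Neumann algebra $M$, and it models an irreversible time evolution. The ranges $\alpha_t(M)$ decrease to the \emph{tail}, on which $\alpha$ acts by automorphisms. The tail plays the role of the unitary part in the Wold decomposition of a semigroup of isometries, and $\alpha$ is called \emph{pure} when its tail is $\C1$. The pure semigroups are the continuous shifts with which Powers began the subject \cite{powers}. On type I factors Arveson studied them in connection with absorbing states (\cite{pure}, \cite{arveson}).

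On II$_1$ factors most work has gone into invariants. Alevras \cite{alev} introduced an index and a product system of Hilbert modules. Margetts and Srinivasan \cite{MS} introduced several further invariants, among them the $C^*$-semiflow formed by the relative commutants $\alpha_t(M)'\cap M$ (see also \cite{BM}, \cite{MS2}). They separated the Clifford flows by showing that two cocycle conjugate semigroups with weakly dense semiflows must be conjugate.

These results do not say what a general cocycle conjugacy class contains. Does it contain a shift? How much of the tail survives perturbation? We show that every class, on every II$_1$ factor with separable predual, contains a shift. This applies, for instance, to the tensor product of a Clifford flow with the trivial flow on a factor with property (T). In fact the tail can be replaced by any trace preserving flow on an injective algebra. On the hyperfinite II$_1$ factor this determines all the tails that occur in each class.

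The closest earlier results concern automorphisms. Popa \cite{popa} perturbed outer actions of countable amenable groups so that they normalize a hyperfinite subfactor. Marrakchi and Vaes \cite{MV} showed that, when the group is infinite, generic perturbations of such actions are ergodic, and we borrow their use of semicontinuity and Baire category. Houdayer and Marrakchi \cite{HM} developed a bicentralizer theory for group actions on II$_1$ factors. They proved that an outer flow with full Connes spectrum has trivial bicentralizer, and that its cocycles are limits of coboundaries. The first statement is false for \en-semigroups, since the whole semiflow commutes asymptotically with almost invariant elements. We find the statement that replaces it and prove it directly.

Section 2 recalls the basic definitions. In Section 3 we use the additive cocycles of the canonical unit to produce approximate eigenoperators of all frequencies. The key observation is that the size of their commutators with the far future does not depend on the frequency.

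In Section 4 we prove that the almost invariant sequences form an irreducible subfactor of the tail of the ultrapower (Theorem \ref{main}). The main estimate there is a counterpart of the ergodicity of the bicentralizer flow (\cite{AHHM}, \cite{Ma1}, \cite{Ma3}, \cite{HM}). Random sums take the place of the ultrapower implementation of binormal states from \cite{Ma2}.

In Section 5 we deduce that coboundaries are dense and that a generic perturbation is pure (Theorem \ref{purethm}). Section 6 embeds flows on injective algebras into perturbations, using the uniqueness of the Rokhlin flow due to Masuda and Tomatsu \cite{MT}. In Section 7 we make the embedded algebra equal to the tail (Theorem \ref{tailthm}). Finally, in Section 8 we realize the semiflow of \cite{MS} as the relative commutant of a tail (Theorem \ref{semiflowthm}).

\section{Preliminaries}

Throughout, $M$ is a II$_1$ factor with separable predual and trace $\tau$.

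\begin{defn}
An \en-semigroup on $M$ is a semigroup $(\alpha_t)_{t\geq0}$ of normal unital *-endomorphisms such that $\alpha_0=\id$, each map $t\mapsto\alpha_t(x)$ is ultraweakly continuous, and $\alpha_t(M)\neq M$ for $t>0$. Its \emph{tail} is $N=\bigcap_{t}\alpha_t(M)$. The maps $\alpha_t|_N$ are automorphisms, and they generate the \emph{tail flow}. We call $\alpha$ \emph{pure} if $N=\C1$.
\end{defn}

We fix an \en-semigroup $\alpha$. It preserves $\tau$, so it extends to a strongly continuous semigroup of isometries of $L^2(M)$. This is the canonical unit, and we denote it again by $\alpha$. Let $E_t$ be the conditional expectation onto $\alpha_t(M)$. Then $E_t\to E_N$ strongly as $t\to\infty$. Since $E_{s+t}\alpha_t=\alpha_tE_s$, the expectation $E_N$ commutes with $\alpha$. Put
$$A_t=\alpha_t(M)'\cap M,\qquad A_\infty=\bigvee_{t\geq0}A_t .$$
Thus $A_\infty$ is the weak closure of the $C^*$-semiflow of \cite{MS}.

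\begin{defn}
A cocycle for $\alpha$ is a strongly continuous family of unitaries $U_t\in M$ with $U_{s+t}=U_s\alpha_s(U_t)$ for $s,t\geq0$. The corresponding perturbation is $\alpha^U_t=\Ad U_t\circ\alpha_t$, and its tail is denoted by $N_U$. An \en-semigroup is cocycle conjugate to $\alpha$ if it is conjugate to some $\alpha^U$.
\end{defn}

On the set $Z(\alpha)$ of cocycles put $d(U,W)=\sup_{0\leq t\leq1}\norm{U_t-W_t}_2$. The cocycle identity gives $\norm{U_t-W_t}_2\leq\lceil t\rceil d(U,W)$, so $d$ is a complete metric. The map $W\mapsto WU$ is an isometry of $Z(\alpha^U)$ onto $Z(\alpha)$. A unitary $v\in M$ acts on $Z(\alpha)$ by
$$(v\cdot U)_t=vU_t\alpha_t(v^*).$$
We have $\alpha^{v\cdot U}_t=\Ad v\circ\alpha^U_t\circ\Ad v^*$ and $N_{v\cdot U}=vN_Uv^*$. The cocycles $v\cdot1$ are the coboundaries.

For $\lambda\in\R$ define a Hilbertian seminorm on $L^2(M)$ by
$$D_\lambda(\xi)^2=\int_0^1\norm{\alpha_t(\xi)-e^{i\lambda t}\xi}_2^2\,dt .$$
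We write $D^U_\lambda$ for the same seminorm formed with $\alpha^U$.

\begin{lem}\label{D}
Let $\xi\in L^2(M)$, $x,y\in M$ and $U,W\in Z(\alpha)$, and let $v\in M$ be unitary.
\begin{itemize}
\item[(i)] $\norm{\alpha_t(\xi)-e^{i\lambda t}\xi}_2\leq8\lceil t\rceil D_\lambda(\xi)$. In particular $d(v\cdot U,U)\leq8D_0^U(v)$.
\item[(ii)] $D_{-\lambda}(x^*)=D_\lambda(x)$ and $D_{\lambda+\mu}(xy)\leq D_\lambda(x)\norm{y}+\norm{x}D_\mu(y)$.
\item[(iii)] $|D^U_\lambda(x)-D^W_\lambda(x)|\leq2\norm{x}d(U,W)$ and $D_\lambda^{v\cdot U}(vxv^*)=D^U_\lambda(x)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $f(t)$ be the left hand side in (i). As $e^{-i\lambda t}\alpha_t$ is a semigroup of isometries, $f$ is subadditive and $f(t)\leq f(s)+f(s+t)$. Integrating over $s\in[0,\frac12]$ gives $f(t)\leq4D_\lambda(\xi)$ for $t\leq\frac12$, and (i) follows. The other statements are direct computations.
\end{proof}

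For $\xi\in L^2(M)$ with polar decomposition $v|\xi|$, and $c>0$, put $\xi^{[c]}=v\min(|\xi|,c)\in M$.

\begin{lem}\label{trunc}
We have $D_\lambda(\xi^{[c]})\leq D_\lambda(\xi)$ and $\norm{\xi-\xi^{[c]}}_2\leq\norm{\xi}_4^2/(4c)$.
\end{lem}

\begin{proof}
If $a\in M$ and $\norm{a}\leq c$, then
$$\mathrm{Re}\,\langle\xi-\xi^{[c]},a-\xi^{[c]}\rangle=\mathrm{Re}\,\tau\big((|\xi|-c)_+(v^*a-c)\big)\leq0 .$$
So $\xi\mapsto\xi^{[c]}$ is the nearest point map onto a closed convex set, and is therefore $1$-Lipschitz. It commutes with $\alpha_t$ and with scalars of modulus one, which gives the first inequality. The second follows from $(s-c)_+\leq s^2/(4c)$.
\end{proof}

We often use the following standard fact, which we call the \emph{averaging principle}. If a group acts unitarily on a Hilbert space, then the projection of a vector onto the fixed subspace lies in the closed convex hull of its orbit.

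\medskip

{\bf Notation:} $\cR$ is the hyperfinite II$_1$ factor, $M_q$ is the algebra of $q\times q$ matrices, and $\N_0=\N\cup\{0\}$. Embeddings are unital and trace preserving, and $E_B$ is the trace preserving conditional expectation onto a subalgebra $B$. We fix a free ultrafilter $\omega$ on $\N$ and write $M^\omega$ for the tracial ultrapower. We regard $L^2(M^\omega)$ as a closed subspace of the Hilbert space ultrapower of $L^2(M)$. Contractions, unitaries and matrix units in $M^\omega$ are always represented by sequences of the same kind.

\section{Additive cocycles and approximate eigenoperators}

For a real sequence $\Lambda=(\lambda_n)$, not necessarily bounded, and $y=(y_n)\in M^\omega$, put $D_\Lambda(y)=\lim_\omega D_{\lambda_n}(y_n)$. We identify real numbers with constant sequences.

\begin{defn}
The approximate eigenoperators of frequency $\Lambda$ are the elements of $\cG_\Lambda=\{y\in M^\omega:D_\Lambda(y)=0\}$. The \emph{asymptotic centralizer} of $\alpha$ is $\cC=\cG_0$. The tail of the ultrapower is $\cN=\bigcap_{t}\alpha_t(M)^\omega$.
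\end{defn}

Each $\cG_\Lambda$ is a $\norm{\cdot}_2$-closed subspace of $M^\omega$. Lemma \ref{D} gives
$$\cG_\Lambda^*=\cG_{-\Lambda},\qquad\cG_\Lambda\cG_{\Lambda'}\subset\cG_{\Lambda+\Lambda'},\qquad\cG_\Lambda\subset\cN .$$
So $\cC$ is a von Neumann subalgebra of $\cN$. Note also that $N^\omega\subset\cN$.

By a diagonal argument, finitely many elements of $\cN$ can be represented by sequences whose $n$-th terms lie in $\alpha_{L_n}(M)$, where $L_n\in\N$ and $\lim_\omega L_n=\infty$. By Lemma \ref{trunc}, a sequence $(\xi_n)$ that is bounded in $L^4(M)$ and satisfies $\lim_\omega D_{\lambda_n}(\xi_n)=0$ defines a vector in the closure $\overline{\cG_\Lambda}\subset L^2(M^\omega)$.

Cooper's theorem \cite{cooper} states that a strongly continuous semigroup of isometries whose ranges intersect in $\{0\}$ is unitarily equivalent to a right shift. We may therefore identify
$$L^2(M)\ominus L^2(N)=L^2(\R_+;K),\qquad K\neq\{0\},$$
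so that $\alpha_t$ is the right shift and $E_t$ is multiplication by $1_{[t,\infty)}$. For $k\in K$, the vectors $k\otimes1_{[0,t]}$ form a centred additive cocycle for the canonical unit, in the terminology of \cite{MS}. Put
$$K_0=\{k\in K:~k\otimes1_{[0,1]}\in M\}.$$

\begin{lem}\label{dense}
The subspace $K_0$ is dense in $K$.
\end{lem}

\begin{proof}
Let $h\in M$ satisfy $E_1(h)=0$. Then $h$ is a $K$-valued function supported in $[0,1]$. The element $y=\int_0^2\alpha_s(h)\,ds$ of $M$ takes the constant value $k=\int_0^1h(r)\,dr$ on $[1,2]$. Hence $\alpha_1(k\otimes1_{[0,1]})=(E_1-E_2)(y)$ lies in $\alpha_1(M)$, and so $k\in K_0$.

If $k'\perp K_0$, it follows that $k'\otimes1_{[0,1]}$ is orthogonal to all such $h$. These are dense in $L^2([0,1];K)$, so $k'=0$.
\end{proof}

For $k\in K_0$, $\lambda\in\R$ and $L\in\N$, put $m_k=k\otimes1_{[0,1]}$ and
$$\gamma(k,\lambda,L)(s)=L^{-1/2}e^{-i\lambda s}1_{[0,L]}(s)\,k,\qquad
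\rho_{k,L}=\frac1L\sum_{j=0}^{L-1}\alpha_j(m_km_k^*).$$

\begin{lem}\label{gamma}
Let $k\in K_0$.
\begin{itemize}
\item[(i)] $D_\lambda(\gamma(k,\lambda,L))^2=\norm{k}^2/L$.
\item[(ii)] $\sup_{\lambda,L}\norm{\gamma(k,\lambda,L)}_4<\infty$.
\item[(iii)] If $x\in\alpha_L(M)$, then $\norm{[x,\gamma(k,\lambda,L)]}_2$ does not depend on $\lambda$, and $\norm{x\gamma(k,\lambda,L)}_2^2=\tau(x^*x\rho_{k,L})$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is a direct computation. For (ii) we use the Burkholder--Gundy inequalities of Pisier and Xu \cite[Theorem 2.1]{PX}. They state that, for a finite martingale difference sequence $(d_j)$, the norm $\norm{\sum d_j}_4$ is equivalent, with universal constants, to
$$\max\Big\{\Big\|\sum d_j^*d_j\Big\|_2^{1/2},~\Big\|\sum d_jd_j^*\Big\|_2^{1/2}\Big\}.$$
Taking the differences $L^{-1/2}\alpha_j(m_k)$, in order of decreasing $j$, we bound $\norm{\gamma(k,0,L)}_4$ by a universal multiple of $\norm{m_k}$.

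Now multiply $\gamma(k,0,L)$ by a step function of modulus one. This multiplies the martingale differences $(E_{t_j}-E_{t_{j+1}})\gamma(k,0,L)$, taken along the steps, by scalars of modulus one. So it increases the $L^4$ norm by at most a universal factor. Approximating $e^{-i\lambda s}$ by such step functions gives (ii), because balls of $L^4(M)$ are closed in $L^2(M)$.

Left and right multiplication by $x\in\alpha_L(M)$ commute with $E_t$ for all $t\leq L$. So they preserve $L^2([0,L];K)$ and commute there with multiplication by bounded scalar functions. Thus both norms in (iii) are independent of $\lambda$. The vectors $x\alpha_j(m_k)$, $0\leq j<L$, are mutually orthogonal for the same reason, and the formula follows.
\end{proof}

Whenever $\lim_\omega L_n=\infty$, parts (i) and (ii) give vectors
$$\gamma_{k,\Lambda}=\big(\gamma(k,\lambda_n,L_n)\big)_n\in\overline{\cG_\Lambda}.$$
We suppress the dependence on $(L_n)$.

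\begin{lem}\label{separating}
Let $w=(w_n)\in M^\omega$ with $w_n\in\alpha_{L_n}(M)$, where $\lim_\omega L_n=\infty$, and fix $\Lambda$. If $w\gamma_{k,\Lambda}=0$ for all $k\in K_0$, then $w=0$.
\end{lem}

\begin{proof}
By the mean ergodic theorem, $\rho_{k,L}$ converges in $L^2(M)$ as $L\to\infty$. The limit $\rho_k$ is the conditional expectation of $m_km_k^*$ onto the fixed algebra of $\alpha_1$. Lemma \ref{gamma}(iii) gives $\tau(w^*w\rho_k)=0$. It therefore suffices to show that the supports of the $\rho_k$ have supremum $1$.

Let $e$ be the complement of this supremum. Then $\alpha_1(e)=e$ and $\tau(em_km_k^*)=\tau(e\rho_k)=0$, so $em_k=0$. Multiplication by $e$ commutes with every $E_t$. Hence $e$ annihilates $k\otimes1_{[0,t]}$ for all $t\leq1$ and $k\in K_0$, and by Lemma \ref{dense} it annihilates $(1-E_1)L^2(M)$. This means that $eM\subset\alpha_1(M)$, and so $MeM\subset\alpha_1(M)$. As $M$ is a factor and $\alpha_1(M)\neq M$, we get $e=0$.
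\end{proof}

\begin{prop}\label{allfreq}
Every $x\in\cC'\cap\cN$ commutes with every $\cG_\Lambda$.
\end{prop}

\begin{proof}
Let $y\in\cG_\Lambda$. Choose representatives $x_n,y_n\in\alpha_{L_n}(M)$ with $\lim_\omega L_n=\infty$, and let $k\in K_0$. Since $\gamma_{k,0}\in\overline{\cC}$, we have $[x,\gamma_{k,0}]=0$. Lemma \ref{gamma}(iii) then gives $[x,\gamma_{k,-\Lambda}]=0$. The vector $y\gamma_{k,-\Lambda}$ lies in $\overline{\cC}$, so it also commutes with $x$. Therefore $[x,y]\gamma_{k,-\Lambda}=0$, and Lemma \ref{separating} gives $[x,y]=0$.
\end{proof}

\begin{prop}\label{eigenunitary}
For every $\lambda\in\R$ the space $\cG_\lambda$ contains a unitary.
\end{prop}

\begin{proof}
If $y\in\cG_\lambda$ then $|y|\in\cC$, so the polar part $\lim_{\varepsilon\to0}y(\varepsilon+|y|)^{-1}$ belongs to $\cG_\lambda$. Use Zorn's lemma to choose a maximal partial isometry $v\in\cG_\lambda$. The projections $p=1-vv^*$ and $q=1-v^*v$ lie in $\cC$, and $p\cG_\lambda q=0$ by maximality.

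By Proposition \ref{allfreq}, every central projection $z$ of $\cC$ commutes with $v$, so $\tau(zp)=\tau(zq)$. Thus $p$ and $q$ have the same central support $z_0$ in $\cC$. As $\cG_\lambda$ is a $\cC$-bimodule, $z_0\cG_\lambda=z_0\cG_\lambda z_0=0$. Lemma \ref{separating} now gives $z_0=0$.
\end{proof}

\section{The asymptotic centralizer}

We next show that an element which nearly commutes with all approximate eigenoperators is close to some $A_L$. The idea is to split an arbitrary unitary into its Fourier components and to move each of them to frequency zero with Proposition \ref{eigenunitary}. The number of significant components cannot be bounded, so we add them with random phases and estimate the sum in $L^4$.

\begin{prop}\label{estimate}
Let $x\in M$ be a contraction, $0<\varepsilon\leq1$ and $0<\eta\leq1$. Suppose that $\norm{[x,y]}_2\leq\varepsilon$ for every contraction $y\in M$ such that $D_\lambda(y)<\eta$ for some $\lambda\in\R$. Then, with $L=72/\eta^2$,
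$$\norm{x-E_{A_L}(x)}_2\leq11\sqrt\varepsilon .$$
\end{prop}

\begin{proof}
Let $\cU$ be the group of unitaries in $\bigcup_{\lambda\in\R}\cG_\lambda$. Put $\cD=\cU'\cap M^\omega$ and $\bar x=E_{\cD}(x)$. The hypothesis and the averaging principle give $\norm{x-\bar x}_2\leq\varepsilon$. Hence $\norm{[\bar x,y]}_2\leq3\varepsilon$ for every contraction $y\in M^\omega$ with $D_0(y)<\eta$.

Given any $S\in M^\omega$, apply this to $y=S^{[c]}/(c+2D_0(S)/\eta)$, where $c=\varepsilon^{-1/2}$ and the truncation is applied to a representing sequence. By Lemma \ref{trunc},
$$\norm{[\bar x,S]}_2\leq\sqrt\varepsilon\,(3+\norm{S}_4^2)+6\varepsilon D_0(S)/\eta .$$
Squaring gives
\begin{equation}\label{square}
\norm{[\bar x,S]}_2^2\leq4\varepsilon(9+\norm{S}_4^4)+\varepsilon^2L\,D_0(S)^2\qquad(S\in M^\omega).
\end{equation}

Fix a unitary $h\in M$. For $j\in\Z$ put $\lambda_j=2\pi j/(L+1)$ and
$$h_j=\frac1{\sqrt{L(L+1)}}\int_0^Le^{-i\lambda_jt}\alpha_t(h)\,dt .$$
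These are the Fourier coefficients of $t\mapsto L^{-1/2}1_{[0,L]}(t)\alpha_t(h)$ on $[0,L+1]$. For $0\leq s\leq1$, the elements $e^{-i\lambda_js}\alpha_s(h_j)$ are the Fourier coefficients of $t\mapsto L^{-1/2}1_{[s,L+s]}(t)\alpha_t(h)$. Parseval's identity therefore gives
\begin{equation}\label{parseval}
\sum_jh_j^*h_j=\sum_jh_jh_j^*=1,\qquad\sum_jD_{\lambda_j}(h_j)^2=\frac1L,
\end{equation}
where the operator sums converge strongly, and also
\begin{equation}\label{parseval2}
\sum_j\norm{[\bar x,h_j]}_2^2=\frac1L\int_0^L\norm{[\bar x,\alpha_t(h)]}_2^2\,dt .
\end{equation}

Let $\cP_j$ be the set of pairs of unitaries $(u,v)$ with $u\in\cG_{\mu-\lambda_j}$ and $v\in\cG_\mu$ for some $\mu\in\R$. For such a pair,
\begin{equation}\label{moved}
D_0(uh_jv^*)=D_{\lambda_j}(h_j),\qquad\norm{[\bar x,uh_jv^*]}_2=\norm{[\bar x,h_j]}_2 .
\end{equation}
The set $\cP_0$ is a group. By Proposition \ref{eigenunitary} each $\cP_j$ is nonempty, so it is a coset of $\cP_0$. The action $\Ad u\oplus\Ad v$ of $\cP_0$ on $L^2(M^\omega)\oplus L^2(M^\omega)$ has fixed subspace $L^2(\cD)\oplus L^2(\cD)$. Moreover $E_\cD\circ\Ad u=E_\cD$ for all $u\in\cU$.

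Fix a finite nonempty set $J\subset\Z$. By the averaging principle we can choose independent random pairs $(u_j,v_j)\in\cP_j$, $j\in J$, each taking finitely many values, such that $g_j=u_jh_jv_j^*$ satisfies
$$\norm{\Ex(g_jg_j^*)-E_\cD(h_jh_j^*)}_2\leq|J|^{-1},\qquad
\norm{\Ex(g_j^*g_j)-E_\cD(h_j^*h_j)}_2\leq|J|^{-1}.$$
Here $\Ex$ is the probabilistic expectation. By independence and (\ref{parseval}),
$$\Ex\Big\|\sum_{j\in J}g_jg_j^*\Big\|_2^2\leq\Big\|\sum_{j\in J}\Ex(g_jg_j^*)\Big\|_2^2+\sum_{j\in J}\norm{h_jh_j^*}_2^2\leq4+1 .$$
The same bound holds for $\sum g_j^*g_j$.

Put $S=\sum_{j\in J}\zeta_jg_j$, where the $\zeta_j$ are uniformly distributed on the unit circle and independent of each other and of the $g_j$. Expanding $\tau(S^*SS^*S)$ and averaging over the phases gives
$$\Ex\norm{S}_4^4\leq\Ex\Big\|\sum_{j\in J}g_j^*g_j\Big\|_2^2+\Ex\Big\|\sum_{j\in J}g_jg_j^*\Big\|_2^2\leq10 .$$
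Both $D_0$ and $\norm{[\bar x,\cdot\,]}_2$ are Hilbertian seminorms. So (\ref{parseval}) and (\ref{moved}) give
$$\Ex\,D_0(S)^2\leq\frac1L,\qquad\Ex\norm{[\bar x,S]}_2^2=\sum_{j\in J}\norm{[\bar x,h_j]}_2^2 .$$
By (\ref{square}), the last sum is at most $77\varepsilon$. Let $J$ increase to $\Z$, and use (\ref{parseval2}) and $\norm{x-\bar x}_2\leq\varepsilon$. We obtain
$$\Big(\frac1L\int_0^L\norm{[x,\alpha_t(h)]}_2^2\,dt\Big)^{1/2}\leq9\sqrt\varepsilon+2\varepsilon\leq11\sqrt\varepsilon$$
for every unitary $h\in M$.

Finally, let the unitary group of $M$ act on $L^2([0,L],dt/L;L^2(M))$ by $(h\xi)(t)=\alpha_t(h)\xi(t)\alpha_t(h)^*$. By the averaging principle, the constant function $x$ is within $11\sqrt\varepsilon$ of a fixed vector $\xi$. Using a countable dense set of unitaries, we see that $\xi(t)\in L^2(A_t)\subset L^2(A_L)$ for almost every $t$. The result follows.
\end{proof}

\begin{cor}\label{diagonal}
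Let $x\in M^\omega$ be a contraction and $0<\varepsilon\leq1$. Suppose that $\norm{[x,y]}_2<\varepsilon$ for every $\Lambda$ and every contraction $y\in\cG_\Lambda$. Then $\norm{x-E_{A_L^\omega}(x)}_2\leq11\sqrt\varepsilon$ for some finite $L$.
\end{cor}

\begin{proof}
Write $x=(x_n)$. For $j\in\N$, let $B_j$ be the set of $n$ for which $x_n$ fails the hypothesis of Proposition \ref{estimate} with $\eta=1/j$. These sets decrease. Suppose that they all belong to $\omega$. For $n\in B_1$, choose a contraction $y_n$ and a frequency $\lambda_n$ witnessing the failure for the largest $j\leq n$ with $n\in B_j$. Then $y=(y_n)$ lies in $\cG_\Lambda$ and $\norm{[x,y]}_2\geq\varepsilon$, a contradiction. So some $B_j$ is not in $\omega$, and we may take $L=72j^2$.
\end{proof}

\begin{thm}\label{main}
For every \en-semigroup on $M$ we have $\cC'\cap\cN=\C1$, and $\cC$ is a II$_1$ factor.
\end{thm}

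\begin{proof}
Let $x\in\cC'\cap\cN$ be a contraction and let $0<\varepsilon\leq1$. By Proposition \ref{allfreq} and Corollary \ref{diagonal}, $x$ is within $11\sqrt\varepsilon$ of $E_{A_L^\omega}(x)$ for some $L$. Since $\alpha_L(M)$ is a factor, $E_{A_L}$ agrees with $\tau$ on $\alpha_L(M)$. As $x\in\alpha_L(M)^\omega$, we get $\norm{x-\tau(x)1}_2\leq11\sqrt\varepsilon$. So $x$ is a scalar.

In particular $\cC$ is a finite factor. If it were a matrix algebra, we would have $\cN=\cC\otimes(\cC'\cap\cN)=\cC$. This is impossible, because $x\mapsto(\alpha_n(x))_n$ embeds $M$ in $\cN$.
\end{proof}

\begin{cor}\label{dixmier}
Let $F\subset N$ be finite and $\varepsilon>0$. There are unitaries $a_1,\ldots,a_s\in M$ with $D_0(a_l)<\varepsilon$ for all $l$ and
$$\Big\|\frac1s\sum_{l=1}^sa_l^*za_l-\tau(z)1\Big\|_2<\varepsilon\qquad(z\in F).$$
\end{cor}

\begin{proof}
Apply the averaging principle to the unitary group of $\cC$, acting by conjugation on the direct sum of $|F|$ copies of $L^2(\cN)$. Then pass to representatives.
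\end{proof}

\section{Pure perturbations}

The following is the semigroup version of \cite[Theorem 5.6]{HM}. The proof uses Connes' $2\times2$ matrix trick.

\begin{thm}\label{orbits}
For every $U\in Z(\alpha)$, the orbit $\{v\cdot U:v\in M\text{ unitary}\}$ is dense in $Z(\alpha)$. In particular every cocycle is a limit of coboundaries.
\end{thm}

\begin{proof}
Let $W\in Z(\alpha)$. The formula $\beta_t=\Ad(e_{11}\otimes U_t+e_{22}\otimes W_t)\circ(\id\otimes\alpha_t)$ defines an \en-semigroup on $M_2\otimes M$ which fixes $e_{11}\otimes1$ and $e_{22}\otimes1$. By Theorem \ref{main} these projections are equivalent in the asymptotic centralizer of $\beta$. So that algebra contains $e_{21}\otimes v$ for some unitary $v=(v_n)\in M^\omega$. Lemma \ref{D}(i) gives
$$\lim_\omega\sup_{0\leq t\leq1}\norm{W_t\alpha_t(v_n)U_t^*-v_n}_2=0,$$
which says that $v_n\cdot U\to W$ along $\omega$.
\end{proof}

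For $x\in M$ and $U\in Z(\alpha)$ put
$$f_x(U)=\norm{E_{N_U}(x)}_2=\inf_{t\geq0}\norm{E_t(U_t^*xU_t)}_2 .$$
Each $f_x$ is upper semicontinuous, and $|f_x-f_y|\leq\norm{x-y}_2$.

\begin{thm}\label{purethm}
Let $\alpha$ be an \en-semigroup on a II$_1$ factor with separable predual. The cocycles $U$ for which $\alpha^U$ is pure form a dense $G_\delta$ subset of $Z(\alpha)$. In particular $\alpha$ is cocycle conjugate to a pure \en-semigroup.
\end{thm}

\begin{proof}
Purity means that $f_x(U)<|\tau(x)|+1/n$ for all $n$ and all $x$ in a countable $\norm{\cdot}_2$-dense set, so it is a $G_\delta$ condition. By Baire's theorem, the points at which all the $f_x$ are continuous form a dense set. We show that $\alpha^U$ is pure at each such point. Replacing $\alpha$ by $\alpha^U$, we may assume that $U=1$.

Let $x\in N$, and let $v=(v_n)$ be a unitary in $\cC$. Then $v_n\cdot1\to1$ along $\omega$, so
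$$\norm{E_{N^\omega}(v^*xv)}_2=\lim_\omega f_x(v_n\cdot1)=\norm{x}_2 .$$
Thus $v^*xv\in N^\omega$. Taking $v=e^{irg}$ with $g\in\cC$ self-adjoint and differentiating at $r=0$, we find that $[g,x]\in N^\omega$. By linearity this holds for all $g\in\cC$. Hence $x$ commutes with
$$\cC_0=\{g\in\cC:E_{N^\omega}(g)=0\},$$
since for $g\in\cC_0$ the commutator $[g,x]$ is also orthogonal to $N^\omega$.

As $E_N$ commutes with $\alpha$, we have $\cC=(\cC\cap N^\omega)+\cC_0$, and $\cC_0$ is a bimodule over $\cC\cap N^\omega$. So the span of all products of elements of $\cC_0$ is an ideal of $\cC$. This ideal is nonzero, because for $k\neq0$ the vector $\gamma_{k,0}\in\overline\cC$ is nonzero and orthogonal to $N^\omega$. It is therefore weakly dense in the factor $\cC$. We conclude that $x\in\cC'\cap\cN=\C1$.
\end{proof}

\begin{cor}\label{transversal}
For every $\varepsilon>0$ there is a unitary $w\in M$ with $D_0(w)<\varepsilon$ and $\norm{E_N(w)}_2<\varepsilon$.
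\end{cor}

\begin{proof}
Choose $U$ with $\alpha^U$ pure. By Theorem \ref{main} there is a unitary $u\in M$ with $D_0^U(u)<\varepsilon$ and $f_u(U)=|\tau(u)|<\varepsilon$. Both inequalities persist on a neighbourhood of $U$, and this neighbourhood contains a coboundary $v\cdot1$. Take $w=v^*uv$.
\end{proof}

\section{Equivariant embeddings}

For an embedding $\pi:M_q\to M$ put $\delta(U,\pi)=\sum_{i,j}D_0^U(\pi(e_{ij}))$. The asymptotic centralizer of $\alpha^U$ is a II$_1$ factor, so for each $U$ there are embeddings with $\delta(U,\pi)$ arbitrarily small.

\begin{lem}\label{stable}
For all $q\in\N$ and $\varepsilon>0$ there is $\eta>0$ with the following property. If $\pi:M_q\to M$ is an embedding with $\delta(1,\pi)<\eta$, then there is a cocycle $U$ with $d(U,1)<\varepsilon$ such that $\alpha^U$ fixes $\pi(M_q)$ pointwise.
\end{lem}

\begin{proof}
We first claim that for each $\kappa>0$ there is $\eta(\kappa)\in(0,\kappa)$ such that the following holds for \emph{every} $U\in Z(\alpha)$. If $\delta(U,\pi)$ and $\delta(U,\pi')$ are less than $\eta(\kappa)$, then $\pi=\Ad v\circ\pi'$ for a unitary $v$ with $D_0^U(v)<\kappa$.

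We start with $U=1$ and the bound $\kappa/2$ in place of $\kappa$. If no $\eta(\kappa)$ worked, a sequence of counterexamples $(\pi_n,\pi_n')$ would give two embeddings $\pi,\pi'$ of $M_q$ in the factor $\cC$. Then $\pi=\Ad v\circ\pi'$ for a unitary $v\in\cC$. Lift $v\pi'(e_{11})$ to partial isometries $s_n$ with initial projection $\pi_n'(e_{11})$ and final projection $\pi_n(e_{11})$. The unitaries $v_n=\sum_i\pi_n(e_{i1})s_n\pi_n'(e_{1i})$ represent $v$ and satisfy $\pi_n=\Ad v_n\circ\pi_n'$, which is a contradiction.

By Lemma \ref{D}(iii), the same $\eta(\kappa)$ gives the bound $\kappa/2$ for every coboundary. For general $U$, $\pi$ and $\pi'$, use Theorem \ref{orbits} to choose a coboundary $W$ with $d(U,W)<\kappa/4$ and $\delta(W,\pi),\delta(W,\pi')<\eta(\kappa)$. Another application of Lemma \ref{D}(iii) proves the claim.

Now put $\kappa_j=2^{-j-4}\varepsilon$, $\eta=\eta(\kappa_1)$ and $U^1=1$. Suppose that $\delta(U^j,\pi)<\eta(\kappa_j)$. Choose $\pi'$ with $\delta(U^j,\pi')<\min\{\eta(\kappa_j),\eta(\kappa_{j+1})\}$, take $v$ from the claim, and put $U^{j+1}=v\cdot U^j$. Then
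$$\delta(U^{j+1},\pi)=\delta(U^j,\pi')<\eta(\kappa_{j+1}),\qquad d(U^{j+1},U^j)\leq8\kappa_j .$$
So $U^j$ converges to a cocycle $U$ with $d(U,1)<\varepsilon$ and $\delta(U,\pi)=0$.
\end{proof}

A flow on $\cR$ is of \emph{product type} if it has the form $\bigotimes_n\Ad e^{ith_n}$ for some decomposition $\cR=\bigotimes_nM_{q_n}$ and self-adjoint matrices $h_n$.

\begin{prop}\label{product}
Let $\sigma$ be a flow on a matrix algebra, or a product type flow on $\cR$, and let $\varepsilon>0$. There are a cocycle $U$ with $d(U,1)<\varepsilon$ and an embedding $\iota$ into $M$ with $\alpha_t^U\circ\iota=\iota\circ\sigma_t$ for all $t\geq0$.
\end{prop}

\begin{proof}
First let $\sigma_t=\Ad e^{ith}$ on $M_q$. Lemma \ref{stable} provides $U$ and $\pi$ such that $\alpha^U$ fixes $\pi(M_q)$. Then $\pi$ is equivariant for the cocycle $U'_t=e^{it\pi(h)}U_t$. By Theorem \ref{orbits} we can replace $(U',\pi)$ by $(v\cdot U',\Ad v\circ\pi)$, with $v\cdot U'$ as close to $1$ as we wish.

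For a product type flow we embed the tensor factors one at a time. Suppose that the first $n$ factors are embedded equivariantly for $\alpha^{U^n}$, with image $P_n$. Under the decomposition $M=P_n\otimes(P_n'\cap M)$, the semigroup $\alpha^{U^n}$ is the tensor product of a flow on $P_n$ and an \en-semigroup $\beta$ on $P_n'\cap M$. Embed the next factor in $P_n'\cap M$ using a $\beta$-cocycle $W$ with $d(W,1)<2^{-n-2}\varepsilon$, and put $U^{n+1}=WU^n$. This does not change the action on $P_n$. Starting from $U^0=1$, the cocycles $U^n$ converge to the required $U$.
\end{proof}

A flow $\sigma$ on $\cR$ has the \emph{Rokhlin property} if, for each $p\in\R$, there is a central sequence of unitaries $(v_n)$ with $\norm{\sigma_t(v_n)-e^{ipt}v_n}_2\to0$ uniformly for $t$ in compact sets. Masuda and Tomatsu proved that any two Rokhlin flows on $\cR$ are cocycle conjugate \cite[Corollary 5.16]{MT}.

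We fix a model. For $q\geq2$ and $p\in\Q$, let $\theta_t^{q,p}=\Ad\,\mathrm{diag}(e^{ipt},e^{2ipt},\ldots,e^{qipt})$ on $M_q$. The cyclic shift $s\in M_q$ satisfies
\begin{equation}\label{shift}
\norm{\theta_t^{q,p}(s)-e^{ipt}s}_2\leq2q^{-1/2}\qquad(t\in\R).
\end{equation}
Let $\theta$ be the tensor product of a sequence of these flows in which each pair $(q,p)$ occurs infinitely often. By (\ref{shift}), $\theta$ is a Rokhlin flow on $\cR$.

From now on $Q$ is an injective von Neumann algebra with separable predual and a faithful normal tracial state, and $\sigma$ is a trace preserving flow on $Q$.

\begin{defn}\label{envdef}
An \emph{envelope} of $(Q,\sigma)$ is an embedding $Q\subset P\cong\cR$ together with a flow $\tilde\sigma$ on $P$ that extends $\sigma$, such that
\begin{itemize}
\item[(i)] some cocycle perturbation of $\tilde\sigma$ is of product type;
\item[(ii)] there is a group $G$ of $\tilde\sigma$-fixed unitaries in $P$ with $G'\cap P=Q$.
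\end{itemize}
\end{defn}

\begin{prop}\label{envelope}
The flow $(Q,\sigma)$ has an envelope. Every envelope embeds equivariantly in $(M,\alpha^U)$ for some $U\in Z(\alpha)$.
\end{prop}

\begin{proof}
Write $S(I)$ for the group of finitary permutations of a set $I$, and put
$$P=\big(Q^{\otimes\N_0}\rtimes S(\N_0)\big)\otimes\big(\cR^{\otimes\N}\rtimes S(\N)\big),$$
with $Q$ in the coordinate $0$. Let $\tilde\sigma$ act as $\sigma$ on each copy of $Q$, as $\theta$ on each copy of $\cR$, and trivially on the permutations. Put $G=S(\N)\times S(\N)$.

Every nontrivial element of $S(\N_0)$ has infinitely many conjugates under $S(\N)$. So an element of $G'\cap P$ has no Fourier coefficients away from the identity. It therefore lies in $Q^{\otimes\N_0}\otimes\cR^{\otimes\N}$ and is invariant under $G$. By the Hewitt--Savage argument it belongs to the copy of $Q$ in the coordinate $0$. This proves (ii).

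A central element of $P$ thus lies in $Q$ and commutes with a transposition moving $0$, so it is a scalar. The algebra $P$ is injective because the permutation groups are locally finite. Hence $P\cong\cR$, by Connes' theorem that $\cR$ is the only injective II$_1$ factor with separable predual \cite{connes}. Placing approximate eigenunitaries of $\theta$ in the $n$-th copy of $\cR$, with $n\to\infty$, shows that $\tilde\sigma$ is a Rokhlin flow. So it is cocycle conjugate to $\theta$, which proves (i).

For any envelope, choose a cocycle $W$ such that $\tilde\sigma^W$ is of product type. Proposition \ref{product} gives an equivariant embedding $\iota$ of $(P,\tilde\sigma^W)$ in some $(M,\alpha^U)$. Then $\iota(W_t^*)U_t$ is an $\alpha$-cocycle, and $\iota$ intertwines $\tilde\sigma$ with the corresponding perturbation.
\end{proof}

\section{Prescribing the tail flow}

An equivariantly embedded flow always lies in the tail, and it remains to remove the rest of the tail. In the next two lemmas we assume that $(P,\tilde\sigma)$ is an envelope of $(Q,\sigma)$, that $P\subset M$, and that $\alpha_t|_P=\tilde\sigma_t$. Thus $Q\subset P\subset N$.

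\begin{lem}\label{noncommuting}
Let $z\in N$ with $E_Q(z)=0$. There is a unitary $y\in Q'\cap\cC$ with $E_{N^\omega}(y)=0$ and $\norm{[y,z]}_2\geq\frac12\norm{z}_2$.
\end{lem}

\begin{proof}
Choose a cocycle $W$ in $P$ such that $\tilde\sigma^W$ is of product type. Let $P_n\subset P$ be generated by the first $n$ tensor factors, and put $B_n=P_n'\cap M$. Since $W_t\in N$, the semigroup $\alpha^W$ has the same ranges as $\alpha$, and hence the same tail $N$. It restricts to an \en-semigroup on $B_n$. If $N_n$ is the tail of this restriction, then $N=P_n\otimes N_n$.

Let $\kappa>0$. By the averaging principle there are $g_1,\ldots,g_r\in G$ with
$$\Big\|\frac1r\sum_ig_i^*E_P(z)g_i\Big\|_2<\kappa .$$
We take $\kappa=\frac12\norm{z}_2$ if $z\neq0$, and $r=1$, $g_1=1$ if $z=0$.

Fix $n$. Apply Corollary \ref{dixmier} in $B_n$ to the matrix entries of $z\in P_n\otimes N_n$. This gives unitaries $a_1,\ldots,a_s\in B_n$ with $D_0^W(a_l)<1/n$ and
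$$\Big\|\frac1s\sum_la_l^*za_l-E_{P_n}(z)\Big\|_2<\frac1n .$$
Let $b$ run through the $rs$ products $a_lg_i$, and let $z_n$ be the average of the elements $b^*zb$. Since $E_{P_n}(z)\to E_P(z)$, we have $\norm{z_n}_2\leq\frac12\norm{z}_2$ for large $n$.

Choose $T$ with $\norm{E_T(b)-E_N(b)}_2<1/n$ for all these $b$. Corollary \ref{transversal}, applied in $B_n$, gives a unitary $w\in B_n$ with $D_0^W(w)<1/n$ and $\norm{E_N(w)}_2<1/n$. Replacing $w$ by $\alpha_T^W(w)$ preserves these properties and puts $w$ in $\alpha_T(M)$. Then
$$\norm{E_N(bw)}_2=\norm{E_N(E_T(b)w)}_2\leq2/n .$$
Also $\norm{[bw,z]}_2=\norm{wz-b^*zbw}_2$. The average of these numbers is at least $\norm{wz-z_nw}_2$, which is at least $\frac12\norm{z}_2$ for large $n$. So we can choose $y_n=a_lg_iw$ with $\norm{[y_n,z]}_2\geq\frac12\norm{z}_2$.

A bounded sequence whose $n$-th term lies in $B_n$ commutes asymptotically with $P$, uniformly on the compact set $\{W_t:0\leq t\leq1\}$. Hence $D_0^W$ and $D_0$ agree asymptotically on such a sequence. It follows that the chosen $a_l$ and $w$ define elements of $P'\cap\cC$. The $g_i$ are fixed by $\alpha$ and commute with $Q$. So $y=(y_n)$ has the required properties.
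\end{proof}

Put $\varphi(x)=\norm{E_N(x)-E_Q(x)}_2$. This is the distance from $E_N(x)$ to $L^2(Q)$.

\begin{lem}\label{shrink}
Let $x\in M$, let $F\subset Q$ be finite, and let $\varepsilon>0$. There is a unitary $v\in M$ with
$$D_0(v)<\varepsilon,\qquad\max_{a\in F}\norm{[v,a]}_2<\varepsilon,\qquad\varphi(v^*xv)<\varepsilon .$$
\end{lem}

\begin{proof}
Let $c=(1-2^{-14})^{1/2}$. It suffices to prove the lemma with the last inequality replaced by $\varphi(v^*xv)<c\,\varphi(x)+\varepsilon$. Indeed, choose $m$ with $c^m\varphi(x)<\varepsilon/2$, apply this weaker statement $m$ times in succession with error $\varepsilon/(2m)$, and multiply the unitaries.

Put $z=E_N(x)-E_Q(x)$ and take $y$ from Lemma \ref{noncommuting}. Either the real or the imaginary part of $y$ is a self-adjoint contraction $g\in Q'\cap\cC$ with $E_{N^\omega}(g)=0$ and $\norm{[z,g]}_2\geq\frac14\norm{z}_2$. Let $V=e^{irg}$ with $r=1/16$. Taylor's formula gives
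$$\norm{V^*zV-z-ir[z,g]}_2\leq2r^2\norm{z}_2 .$$
Now $z\in N^\omega$, while $[z,g]$ is orthogonal to $N^\omega$. So the distance from $V^*zV$ to $L^2(N^\omega)$ is at least $(r/4-2r^2)\norm{z}_2=2^{-7}\norm{z}_2$. Therefore $\norm{E_{N^\omega}(V^*zV)}_2\leq c\norm{z}_2$.

Since $V\in\alpha_T(M)^\omega$, we have $E_{N^\omega}(V^*xV)=E_{N^\omega}(V^*E_T(x)V)$ for every $T$. Letting $T\to\infty$ and using that $V$ commutes with $Q$, we get
$$E_{N^\omega}(V^*xV)=E_{N^\omega}(V^*zV)+E_Q(x).$$
Writing $V=(v_n)$, we conclude that $\lim_\omega\varphi(v_n^*xv_n)\leq c\,\varphi(x)$. So $\omega$-almost every $v_n$ has the required properties.
\end{proof}

We return to an arbitrary $\alpha$. Let $X$ be the set of pairs $(U,\iota)$, where $U\in Z(\alpha)$ and $\iota:Q\to M$ is an embedding with $\alpha_t^U\circ\iota=\iota\circ\sigma_t$ for $t\geq0$. With the topology of pointwise $\norm{\cdot}_2$-convergence on embeddings, $X$ is completely metrizable. Fix an envelope $(P,\tilde\sigma)$, and let $X_0$ consist of the pairs for which $\iota$ extends equivariantly to $P$. This set is nonempty by Proposition \ref{envelope}.

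\begin{prop}\label{generic}
The pairs $(U,\iota)$ with $N_U=\iota(Q)$ form a dense $G_\delta$ subset of the closure $\overline{X_0}$.
\end{prop}

\begin{proof}
We always have $\iota(Q)\subset N_U$. For $x\in M$ put
$$\Phi_x(U,\iota)=\norm{E_{N_U}(x)-E_{\iota(Q)}(x)}_2^2=f_x(U)^2-\norm{E_{\iota(Q)}(x)}_2^2 .$$
The norm $\norm{E_{\iota(Q)}(x)}_2$ is the supremum of $|\tau(x^*\iota(a))|$ over $a\in Q$ with $\norm{a}_2\leq1$, so it is lower semicontinuous. Thus each set $\{\Phi_x<1/n\}$ is open.

Given $(U,\iota)\in X_0$, apply Lemma \ref{shrink} to $\alpha^U$, identifying $P$ with its image. The resulting pairs $(v\cdot U,\Ad v\circ\iota)$ belong to $X_0$ and come arbitrarily close to $(U,\iota)$. At these pairs $\Phi_x$ takes the value $\varphi(v^*xv)^2$, which is arbitrarily small. So $\{\Phi_x<1/n\}$ is dense in $\overline{X_0}$. Now apply Baire's theorem, with $x$ running through a countable dense set.
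\end{proof}

\begin{thm}\label{tailthm}
Let $\alpha$ be an \en-semigroup on a II$_1$ factor with separable predual. Let $\sigma$ be a flow on an injective von Neumann algebra with separable predual which preserves a faithful normal tracial state. Then the cocycles $U$ for which the tail flow of $\alpha^U$ is conjugate to $\sigma$ are dense in $Z(\alpha)$. The conjugacy can be taken to be trace preserving.
\end{thm}

\begin{proof}
The set of such cocycles is nonempty by Proposition \ref{generic}. It is invariant under the maps $U\mapsto v\cdot U$, so it is dense by Theorem \ref{orbits}.
\end{proof}

\begin{cor}\label{list}
Every cocycle conjugacy class of \en-semigroups on $M$ contains a continuum of conjugacy classes. If $M=\cR$, the tail flows that occur in the class are exactly the flows in Theorem \ref{tailthm}.
\end{cor}

\begin{proof}
The tail flow is a conjugacy invariant, and rotation flows of the circle with different periods are not conjugate. The second statement holds because every von Neumann subalgebra of $\cR$ is injective.
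\end{proof}

\begin{cor}
Let $\beta$ be an \en-semigroup on $\cR$. Then $\beta$ is conjugate to the restriction of a cocycle perturbation of $\alpha$ to an invariant subfactor. If $M=\cR$, there are also unitaries $v_n$ with
$$\norm{v_n\alpha_t(v_n^*xv_n)v_n^*-\beta_t(x)}_2\to0$$
for every $x\in\cR$, uniformly for $t$ in compact sets.
\end{cor}

\begin{proof}
Let $Q$ be the tracial inductive limit of $\cR\to\cR\to\cdots$, with all connecting maps equal to $\beta_1$. This algebra is injective. Each $\beta_t$ commutes with $\beta_1$, so it induces an endomorphism $\sigma_t$ of $Q$. As $\sigma_1$ is surjective, these endomorphisms generate a flow, and it extends $\beta$. Theorem \ref{tailthm} now gives $U$ and an embedding $\iota:\cR\to M$ with $\alpha_t^U\circ\iota=\iota\circ\beta_t$.

If $M=\cR$, then $\iota$ is a pointwise limit of inner automorphisms $\Ad u_n$. Hence $\Ad u_n^*\circ\alpha_t^U\circ\Ad u_n\to\beta_t$ pointwise, uniformly for $t$ in compact sets. Choose unitaries $w_n$ with $w_n\cdot1\to U$, and put $v_n=u_n^*w_n$.
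\end{proof}

\section{The semiflow as a relative commutant}

The algebra $A_\infty$ always commutes with the tail. After a suitable perturbation, nothing else does.

\begin{thm}\label{semiflowthm}
Every \en-semigroup $\alpha$ on $M$ has a cocycle perturbation $\beta=\alpha^U$ whose tail flow is conjugate to the Rokhlin flow $\theta$ on $\cR$ and which satisfies
$$N_U'\cap M=\bigvee_{t\geq0}\big(\beta_t(M)'\cap M\big).$$
In particular, if the subfactors $\alpha_t(M)\subset M$ are irreducible, as they are for the free flows, then $N_U$ is an irreducible hyperfinite subfactor of $M$.
\end{thm}

\begin{proof}
Take $(Q,\sigma)=(\cR,\theta)$. This flow is its own envelope, with $G=\{1\}$, so $X_0=X$. Let $P_n\subset\cR$ be generated by the first $n$ tensor factors. For $x\in M$ the function
$$\Psi_x(U,\iota)=\norm{E_{\iota(\cR)'\cap M}(x)}_2=\inf_n\norm{E_{\iota(P_n)'\cap M}(x)}_2$$
is upper semicontinuous on $X$. By Baire's theorem and Proposition \ref{generic}, there is a pair $(U,\iota)$ with $N_U=\iota(\cR)$ at which all the $\Psi_x$ are continuous. Replacing $\alpha$ by $\alpha^U$, we may assume that $U=1$. We must show that each contraction $x\in N'\cap M$ belongs to $A_\infty$.

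Fix $0<\kappa<1/11$. By continuity of $\Psi_x$ there are $n$ and $\eta>0$ with the following property. If $(U',\iota')\in X$, $d(U',1)<2\eta$ and $\iota'=\iota$ on $P_n$, then $x$ is within $\kappa$ of $\iota'(\cR)'\cap M$ in $\norm{\cdot}_2$. Let $\hat\alpha$ be the restriction of $\alpha$ to $B=\iota(P_n)'\cap M$. Then $x\in B$ and $\hat\alpha_t(B)'\cap B=A_t$. For the rest of the proof, $\cC$ and $\cG_\Lambda$ refer to $\hat\alpha$.

Suppose that $W\in Z(\hat\alpha)$ satisfies $d(W,1)<\eta$, and that $\pi$ is an equivariant embedding of some $(M_q,\theta^{q,p})$ in $(B,\hat\alpha^W)$. We build a new embedding $\iota'$ of $\cR$ as follows. Keep $\iota$ on $P_n$, and use $\pi$ on one later tensor factor of type $(q,p)$. Embed the remaining factors in $\pi(M_q)'\cap B$ by Proposition \ref{product}, with a further perturbation of size less than $\eta$. The choice of $n$ and $\eta$ then gives
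\begin{equation}\label{commute}
\norm{[x,\pi(a)]}_2\leq2\kappa\norm{a}\qquad(a\in M_q).
\end{equation}

Each self-adjoint unitary $s\in\cC$ of trace zero lies in a unital copy of $M_2$ in $\cC$. By Lemma \ref{stable} and (\ref{commute}) with $(q,p)=(2,0)$, we have $\norm{[x,s]}_2\leq2\kappa$. If $a\in\cC$ is a self-adjoint contraction, then $\frac12(a-\tau(a)1)$ lies in the closed convex hull of these unitaries. Therefore $\norm{[x,y]}_2\leq8\kappa$ for every contraction $y\in\cC$.

Now let $\Lambda=(\lambda_m)$ be arbitrary, and choose rationals $p_m$ with $p_m-\lambda_m\to0$. Use Proposition \ref{product} to embed $(M_{m+1},\theta^{m+1,p_m})$ in $B$, with a perturbation of size less than $\min\{\eta,1/m\}$. By (\ref{shift}), the images of the cyclic shifts define a unitary $u\in\cG_\Lambda$. By (\ref{commute}), $\norm{[x,u]}_2\leq2\kappa$. Any contraction $y\in\cG_\Lambda$ can be written as $(yu^*)u$ with $yu^*\in\cC$, so $\norm{[x,y]}_2\leq10\kappa$.

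Corollary \ref{diagonal} now shows that $x$ is within $11\sqrt{11\kappa}$ of $A_\infty$. As $\kappa$ was arbitrary, $x\in A_\infty$.
\end{proof}

\begin{rems}
1. Margetts and Srinivasan \cite{MS} showed that cocycle conjugacy implies conjugacy when both semiflows are weakly dense. Such semigroups are pure, since $N$ commutes with $A_\infty$. Corollary \ref{list} shows that without the density assumption the implication fails inside every cocycle conjugacy class.

\noindent 2. We have not classified \en-semigroups up to cocycle conjugacy. Theorem \ref{purethm} reduces that problem to pure semigroups, and Theorem \ref{tailthm} shows that on $\cR$ the set of possible tail flows cannot distinguish any two classes.

\noindent 3. If $M$ is not injective, non-injective tails may occur as well. We have not determined which of them appear in a given class.
\end{rems}

\end{document}
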